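\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\tikzset{dot/.style={circle,fill,inner sep=0.9pt}}
\newcommand{\cmp}[3]{\draw ({#1},{#2}) node[dot]{} -- ({#1},{#3}) node[dot]{};}

\title{New Bounds on Merging Networks:\\ Batcher's Odd-Even Merge Is Not Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We present merging networks with fewer comparators than Batcher's odd-even merge of 1968.
Our smallest example merges $8$ and $22$ elements with $61$ comparators instead of $62$.
For every $m\ge 8$ we save at least $m/16$ comparators when merging $m$ and $n$ elements, for infinitely many $n$.
Furthermore, we show that no network saves more than $O(m)$ comparators, however large $n$ is.
This answers the long-standing question, raised by Knuth, of whether the odd-even merge is always optimal, and it determines the order of the largest possible saving.
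\end{abstract}

\section{Introduction}
A \emph{merging network} is a fixed arrangement of comparators that turns two sorted lists, of lengths $m$ and $n$, into one sorted list.
Such networks are the main building block of the sorting networks used in practice.
We write $M(m,n)$ for the least number of comparators in an $(m,n)$-merging network.

The standard construction is the odd-even merge of Batcher~\cite{Batcher68}, whose size we denote by $C(m,n)$.
The sorting networks derived from it were soon improved upon, and optimal sorting networks are now known for up to $12$ inputs~\cite{Harder20}.
The merge itself has withstood all attempts.
Whether $M(m,n)<C(m,n)$ for any $m$ and $n$ is a question that goes back to Knuth~\cite[Sect.~5.3.4]{Knuth}, and to our knowledge no such pair has been found before.

All results on this question point the other way.
Yao and Yao~\cite{YaoY76} proved that the odd-even merge is optimal for $m=2$.
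Work of Aigner and Schwarzkopf~\cite{AignerS95}, Iwata~\cite{Iwata01}, and Amano and Maruoka~\cite{AmanoM03} extended this to all $m\le4$ and all $n$.
Iwata also settled several residue classes of $n$ for $5\le m\le 8$.

For general $m\le n$, only approximate optimality is known.
Miltersen, Paterson, and Tarui~\cite{MiltersenPT96} showed that $M(m,n)\ge\frac12(m+n)\log m-O(m)$, which gives $C(m,n)-M(m,n)=O(n)$.
Iwata~\cite{Iwata01} showed that this difference is bounded by a function of $m$ alone.

Our approach resembles the one by which Ehlers and M\"uller~\cite{EhlersM15}, following Bundala and Z\'avodn\'y~\cite{BundalaZ14}, found new sorting networks of small depth.
They rate a prefix by the unsorted \emph{windows} left in its outputs, choose a favourable prefix, and then complete it.
For lower bounds they consider only inputs that are constant outside a window.
We give a two-layer prefix for merging which leaves small windows and whose completion is cheaper than Batcher's.
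This shows that the odd-even merge is not optimal for any $m\ge8$.
Restricting the inputs to windows then shows that $C(m,n)-M(m,n)=O(m)$ for all $n\ge m$, so the order of our saving is best possible.

Table~\ref{tbl:bounds} compares the old and new upper bounds for some small cases.

\begin{table}[h]
\caption{Upper bounds on the size of $(m,n)$-merging networks.}
\label{tbl:bounds}
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{r|rrrrrrrr}
\toprule
$m$ & 8 & 8 & 9 & 12 & 16 & 16 & 32 & 64\\
$n$ & 22 & 38 & 39 & 42 & 44 & 46 & 88 & 176\\
\midrule
Old upper bound & 62 & 102 & 109 & 130 & 153 & 158 & 365 & 849\\
New upper bound & \textbf{61} & \textbf{101} & \textbf{108} & \textbf{129} & \textbf{151} & \textbf{156} & \textbf{361} & \textbf{841}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
A \emph{comparator} $[p:q]$ puts the smaller of the values on channels $p$ and $q$ on channel $p$, and the larger one on channel $q$.
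A \emph{wire} is a piece of a channel between two consecutive comparators, or before the first or after the last one.
An $(m,n)$-merging network receives $X=(x_1\le\dots\le x_m)$ and $Y=(y_1\le\dots\le y_n)$ and outputs these values in sorted order.
We allow any fixed assignment of the inputs and outputs to channels, and both orientations of a comparator.
Untangling converts such a network into standard form without changing its size~\cite[Sect.~5.3.4]{Knuth}.

By the 0-1-principle~\cite{Knuth}, a network merges all inputs if it merges all pairs of sorted binary lists.
We call the number of zeros in a sorted binary list its \emph{count}.
The input in which $X$ has count $a$ and $Y$ has count $b$ is denoted by $(a,b)$.
The value on every wire is a non-increasing function of $a$ and $b$.

The size of the odd-even merge~\cite{Batcher68,Knuth} is $C(m,n)=mn$ if $mn\le1$, and otherwise
\begin{equation}\label{eq:batcher}
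C(m,n)=C\left(\left\lceil \tfrac m2\right\rceil,\left\lceil \tfrac n2\right\rceil\right)
+C\left(\left\lfloor \tfrac m2\right\rfloor,\left\lfloor \tfrac n2\right\rfloor\right)
+\left\lfloor \tfrac{m+n-1}2\right\rfloor .
\end{equation}
In particular, $C(0,n)=0$ and $C(1,n)=n$.

Logarithms are to base $2$. Throughout, we write
\[
t=\lceil\log m\rceil,\qquad P=2^t,\qquad \rho_m=\frac t2+\frac mP .
\]
For $m\ge2$ we also write $m_1=\lceil m/2\rceil$ and $m_2=\lfloor m/2\rfloor$.
Both lie in $[P/4,P/2]$, and $\rho_x=(t-1)/2+2x/P$ for all integers $x$ in this range. Hence
\begin{equation}\label{eq:rho}
\rho_{m_1}+\rho_{m_2}=2\rho_m-1
\qquad\text{and}\qquad
0\le\rho_{m_1}-\rho_{m_2}\le\tfrac12 .
\end{equation}
Moreover, $\rho_m\le1+\frac12\log m$.
Indeed, $\rho_m-\frac12\log m=z-\frac12\log z$ for $z=m/P$, and this function is convex with value $1$ at $z=\frac12$ and at $z=1$.

\section{Improved Techniques}
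In this section we describe the new prefix, its completion, and the properties of windows needed for the lower bound.

Suppose that the outputs of a prefix are divided into two lists $U$ and $V$ of the same length $N$.
We call these lists \emph{$g$-close} if, on every binary input, both are sorted and their counts $A$ and $B$ satisfy $0\le A-B\le g$.
The interleaved sequence $U_1,V_1,U_2,V_2,\dots$ then consists of zeros, a window of length at most $2g$, and ones.
If $g=1$, it is sorted.

\subsection{A balancing prefix}\label{sec:prefix}
The odd-even merge begins by comparing $x_i$ with $y_i$, so it aligns the lower ends of the two lists.
We align their centres instead.

Let $n=m+2k$ with $0\le k\le P$, and put $N=m+k$.
The first layer compares $x_i$ with $y_{k+i}$ for $1\le i\le m$.
Call the smaller output $l_i$ and the larger output $h_i$, and form the lists
\[
U=(l_1,\dots,l_m,\;y_{N+1},\dots,y_n),\qquad
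V=(y_1,\dots,y_k,\;h_1,\dots,h_m).
\]
Both have length $N$. Consider an input $(a,b)$.

For $i\le m$ we have $U_i=0$ if and only if $i\le a$ or $k+i\le b$.
The same holds for $i>m$, because then $U_i=y_{k+i}$ and $i>a$.
For $i>k$ we have $V_i=0$ if and only if $i\le a+k$ and $i\le b$.
The same holds for $i\le k$, because then $V_i=y_i$ and $i\le a+k$.
Thus $U$ and $V$ are sorted, with counts
\[
A_0=\max\{a,\,b-k\},\qquad B_0=\min\{a+k,\,b\}.
\]
It follows that $A_0-B_0=|a-b+k|-k$.
Since $|a-b+k|\le m+k$, we get
\[
-k\le A_0-B_0\le m .
\]

The second layer consists of the comparators $[U_i:V_i]$ for $1\le i\le N$.
After it, $U$ and $V$ are sorted with counts $\max\{A_0,B_0\}$ and $\min\{A_0,B_0\}$.
These differ by at most $\max\{k,m\}\le P$.

For $m<i\le k$, the second layer would compare $U_i=y_{k+i}$ with $V_i=y_i$, whose order is known.
There we omit the comparator and exchange the names of the two wires.
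The prefix therefore has $m+N-\max\{0,k-m\}=2m+\min\{m,k\}$ comparators.
Finally, $b=0$ gives $A_0=a$ and $B_0=0$. We have shown:

\begin{lemma}\label{lem:prefix}
Let $0\le k\le P$ and $n=m+2k$.
There is a network with $2m+\min\{m,k\}$ comparators that turns $X$ and $Y$ into two $P$-close lists of length $m+k$.
On the input $(a,0)$ their counts are $a$ and $0$.
\end{lemma}

\subsection{Completing the prefix}
The remaining layers are those that finish Batcher's network for two lists of equal length.
Let $U$ and $V$ be $2c$-close lists of length $N\ge c$, and apply the comparators
\[
[V_i:U_{i+c}],\qquad 1\le i\le N-c .
\]
Such a comparator exchanges its values if and only if $V_i=1$ and $U_{i+c}=0$, that is, if and only if $B<i\le A-c$.

If $A-B\le c$, nothing changes.
Otherwise the entries $V_{B+1},\dots,V_{A-c}$ become $0$, and the entries $U_{B+c+1},\dots,U_A$ become $1$.
Both lists stay sorted, and their new counts are $B+c$ and $A-c$.
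The new difference is $2c-(A-B)$, which lies between $0$ and $c$.
In either case the lists are now $c$-close.

Applying this for $c=P/2,P/4,\dots,1$ and adding up the sizes $N-c$, we obtain:

\begin{lemma}\label{lem:suffix}
Two $P$-close lists of length $N\ge P/2$ can be merged with $tN-P+1$ comparators.
\end{lemma}

\subsection{Windows of inputs}\label{sec:windows}
Fix an $(m,n)$-merging network.
A \emph{window} is a rectangle $W=I\times J$, where $I=[i_1,i_2]\subseteq[1,m]$ and $J=[j_1,j_2]\subseteq[1,n]$ are non-empty intervals of integers.
Its \emph{inputs} are the pairs $(a,b)$ with $i_1-1\le a\le i_2$ and $j_1-1\le b\le j_2$.
On these inputs, only the $x_i$ with $i\in I$ and the $y_j$ with $j\in J$ vary.
A comparator is \emph{active} in $W$ if its two incoming wires carry $(0,1)$ on some input of $W$ and $(1,0)$ on another.
We make three observations.

First, if a comparator is not active in $W$, then on the inputs of $W$ one fixed incoming wire never exceeds the other.
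Hence we may replace every such comparator by a fixed connection, without changing any value on these inputs.
A constant wire cannot enter an active comparator, so each of the $m+n-|I|-|J|$ constant input wires now runs directly to an output.
Exactly that many outputs are constant on $W$.
The other channels, with the active comparators, thus form an $(|I|,|J|)$-merging network.

Second, let $W'=[i_1',i_2']\times[j_1',j_2']$ be a window with $i_1'>i_2$ and $j_1'>j_2$. We say that $W'$ \emph{follows} $W$.
If a comparator is active in $W$, then each of its incoming wires carries $0$ on some input of $W$.
By monotonicity, both carry $0$ on the input $(i_2,j_2)$, and so on all inputs of $W'$.
Hence the comparator is not active in $W'$.

Third, let $c_j$ be the first comparator that is active in the window $[1,m]\times\{j\}$.
It exists by the first observation.
On this window all earlier comparators are fixed connections, so each incoming wire of $c_j$ agrees there with one of the input wires.
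Only $x_1,\dots,x_m$ and $y_j$ vary, and any two entries of $X$ have a fixed order.
Therefore one incoming wire $u$ agrees with $y_j$ on this window, and the other one, $v$, agrees with some $x_i$.

Now let $(a,b)$ be an arbitrary input.
Since $u(a,j-1)=1$ and $u(a,j)=0$, we have $u(a,b)=0$ if and only if $b\ge j$.
If $(u,v)=(0,1)$, then $b\ge j$, so $v(a,j)=1$ and $a<i$.
If $(u,v)=(1,0)$, then $b<j$, so $v(a,j-1)=0$ and $a\ge i$.
A window that has inputs of both kinds contains the pair $(i,j)$.
In particular, $c_j$ is not active in $[1,m]\times\{j'\}$ for $j'\ne j$, so $c_1,\dots,c_n$ are distinct.

\begin{lemma}\label{lem:windows}
Every $(m,n)$-merging network has the following properties.
\begin{enumerate}
\item[(a)] At least $M(|I|,|J|)$ comparators are active in the window $I\times J$.
\item[(b)] If $W'$ follows $W$, then no comparator is active in both.
\item[(c)] There are distinct comparators $c_1,\dots,c_n$ and indices $i(1),\dots,i(n)$ such that $c_j$ is active only in windows that contain $(i(j),j)$.
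\end{enumerate}
\end{lemma}

Part (b) is the principle behind Floyd's lower bound for merging~\cite[Sect.~5.3.4]{Knuth}.

\section{Obtaining new lower bounds}
Iwata~\cite{Iwata01} obtains his bounds by splitting $X$ into two parts and averaging over the two resulting merging problems.
We average over two chains of windows instead, each of which visits both parts of $X$.
This lets us apply the bound of Miltersen, Paterson, and Tarui~\cite{MiltersenPT96} at the two ends of $Y$.
We need it only for lists of equal length: there is an absolute constant $\gamma\ge0$ such that
\begin{equation}\label{eq:mpt}
M(k,k)\ge k\log k-\gamma k\qquad\text{for all }k\ge1 .
\end{equation}

Let $2\le m\le n$ and $k=m_2$. In an optimal $(m,n)$-merging network, consider the windows
\begin{align*}
W_1&=[1,m_1]\times[1,k], & W_2&=[m_1+1,m]\times[k+1,n],\\
W_3&=[1,m_1]\times[1,n-k], & W_4&=[m_1+1,m]\times[n-k+1,n].
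\end{align*}
Here $W_2$ follows $W_1$, and $W_4$ follows $W_3$.
By Lemma~\ref{lem:windows}(b), every comparator is active in at most two of the four windows.
For $k<j\le n-k$, a pair $(i,j)$ lies in only one of them.
By part (c), there are thus $n-2k$ comparators that are active in at most one.
Part (a) now gives
\[
2M(m,n)-(n-2k)\ \ge\ M(m_1,k)+M(m_2,n-k)+M(m_1,n-k)+M(m_2,k).
\]
It also gives $M(m_1,k)\ge M(k,k)$, and so
\begin{equation}\label{eq:rec}
M(m,n)\ge M(k,k)+\frac{M(m_1,n-k)+M(m_2,n-k)}2+\frac{n-2k}2 .
\end{equation}

Put $K=\gamma+5$. We show by induction on $m$ that
\begin{equation}\label{eq:lower}
M(m,n)\ge n\rho_m+\frac m2\log m-Km\qquad\text{for all }n\ge m\ge 1.
\end{equation}
For $m=1$, Lemma~\ref{lem:windows}(c) gives $M(1,n)\ge n=n\rho_1$.
For $m\ge2$ we have $n-k\ge m_1\ge m_2$, so the induction hypothesis applies to both terms with argument $n-k$ in~\eqref{eq:rec}.
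By convexity, $m_1\log m_1+m_2\log m_2\ge m(\log m-1)$. Together with~\eqref{eq:rho} this yields
\[
M(m,n)\ge n\rho_m+\Bigl(M(k,k)-k\rho_m-\frac k2\Bigr)+\frac m4(\log m-1)-\frac{Km}2 .
\]
To estimate the bracket, we use~\eqref{eq:mpt}, the bound $\rho_m\le1+\frac12\log m$, and $\max\{\frac m3,\frac{m-1}2\}\le k\le\frac m2$. We get
\begin{align*}
M(k,k)-k\rho_m-\frac k2
&\ge\frac k2\log m-k\Bigl(\gamma+\frac32+\log3\Bigr)\\
&\ge\frac m4\log m-\frac m4-\frac m2(\gamma+3.1).
\end{align*}
Hence $M(m,n)\ge n\rho_m+\frac m2\log m-\frac m2(K+\gamma+4.1)$, which proves~\eqref{eq:lower}.

It remains to compare this with the odd-even merge. We claim that
\begin{equation}\label{eq:upper}
C(m,n)\le n\rho_m+\frac m2\log m\qquad\text{for all }m\ge1,\ n\ge0 .
\end{equation}
This is clear if $m=1$ or $n=0$.
Otherwise we apply the induction hypothesis to both terms of~\eqref{eq:batcher}. By~\eqref{eq:rho},
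\[
\left\lceil\tfrac n2\right\rceil\rho_{m_1}+\left\lfloor\tfrac n2\right\rfloor\rho_{m_2}\le n\rho_m-\frac n2+\frac14 .
\]
The binary entropy function satisfies $H(p)\ge4p(1-p)$, and $4m_1m_2\ge m^2-1$. Therefore
\[
m_1\log m_1+m_2\log m_2=m\log m-mH(m_1/m)\le m\log m-m+\frac1m .
\]
Adding the first estimate, half of the second, and $(m+n-1)/2$, we find that $C(m,n)$ is at most $n\rho_m+\frac m2\log m+\frac14+\frac1{2m}-\frac12$.
As $m\ge2$, this proves~\eqref{eq:upper}.
From~\eqref{eq:lower} and~\eqref{eq:upper} we conclude:

\begin{theorem}\label{thm:lower}
There is an absolute constant $K$ such that $M(m,n)\ge C(m,n)-Km$ for all $n\ge m\ge1$.
\end{theorem}

\section{Finding smaller networks}
Lemmas~\ref{lem:prefix} and~\ref{lem:suffix} already yield merging networks for $n\le m+2P$.
We first extend them to arbitrarily long lists $Y$, and then compare their size with Batcher's.

\subsection{Extending the prefix}
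Let $n=m+2rP+2k$, where $r\ge0$ and $0\le k\le P$.
We shorten $Y$ by the following step, which takes $m$ comparators.
Compare $x_i$ with $y_i$ for $1\le i\le m$.
The $m$ smaller outputs, followed by $y_{m+1},\dots,y_P$, form a \emph{block} of length $P$.
The $m$ larger outputs form the new list $X$, and $y_{P+1},y_{P+2},\dots$ form the new list $Y$.
If the old lists have counts $a$ and $b$, then the block and the two new lists are sorted, with counts
\[
\min\{P,\max\{a,b\}\},\qquad \min\{a,b\},\qquad \max\{0,b-P\}.
\]

We perform this step $2r$ times and obtain blocks $Z_1,\dots,Z_{2r}$.
To the remaining lists we apply Lemma~\ref{lem:prefix}, which produces lists $U^*$ and $V^*$.
By concatenation we form
\[
U=Z_1Z_3\cdots Z_{2r-1}U^*,\qquad V=Z_2Z_4\cdots Z_{2r}V^* ,
\]
both of length $rP+m+k$. We check that they are $P$-close on every input $(a,b)$.

If $b\ge2rP$, then all blocks consist of zeros.
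Thus $U$ and $V$ arise from the $P$-close lists $U^*$ and $V^*$ by prepending $rP$ zeros to each.

Otherwise, write $b=(s-1)P+\beta$ with $1\le s\le2r$ and $0\le\beta<P$.
The first $s-1$ blocks consist of zeros, and $Z_s$ has count $\max\{a,\beta\}$.
After step $s$, the remaining lists have counts $\min\{a,\beta\}$ and $0$.
These zeros all go to $Z_{s+1}$ if $s<2r$, and by Lemma~\ref{lem:prefix} they all go to $U^*$ if $s=2r$.
Hence $U$ and $V$ are sorted.
Their counts differ by $|a-\beta|$ if $s$ is odd, and by $P-|a-\beta|$ if $s$ is even.
Both values lie in $[0,P]$.

Completing the network by Lemma~\ref{lem:suffix}, we obtain:

\begin{lemma}\label{lem:network}
For all $m\ge1$, $r\ge0$, and $0\le k\le P$,
\[
M(m,\,m+2rP+2k)\le(2r+2)m+\min\{m,k\}+t(rP+m+k)-P+1 .
\]
\end{lemma}

\subsection{Results}
Figure~\ref{fig:net} shows the network for $m=8$, $r=0$, and $k=7$.
Channel $2i-1$ holds $U_i$, and channel $2i$ holds $V_i$.
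The input $x_i$ enters on channel $2i-1$.
The input $y_j$ enters on channel $2j$ if $j\le15$, and on channel $2j-15$ otherwise.
The five layers are
\[
\begin{array}{c@{\qquad}l@{\qquad}l}
1 & [2i-1:2i+14] & 1\le i\le 8,\\
2 & [2i-1:2i] & 1\le i\le 15,\\
3 & [2i:2i+7] & 1\le i\le 11,\\
4 & [2i:2i+3] & 1\le i\le 13,\\
5 & [2i:2i+1] & 1\le i\le 14.
\end{array}
\]
The first two layers are the prefix of Section~\ref{sec:prefix}, and they make the lists $8$-close.
The other three make them $4$-close, $2$-close, and $1$-close.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=3.6mm,y=-2.7mm]
\foreach \c in {1,...,30}{\draw[gray] (0,\c) -- (25,\c);}
\foreach \i in {1,...,8}{\node[left] at (0,{2*\i-1}) {\scriptsize$x_{\i}$};}
\foreach \j in {1,...,15}{\node[left] at (0,{2*\j}) {\scriptsize$y_{\j}$};}
\foreach \j in {16,...,22}{\node[left] at (0,{2*\j-15}) {\scriptsize$y_{\j}$};}
\foreach \i in {1,...,8}{\cmp{\i}{2*\i-1}{2*\i+14}}
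\foreach \i in {1,...,15}{\cmp{11}{2*\i-1}{2*\i}}
\foreach \i in {1,...,11}{\cmp{14+mod(\i-1,4)}{2*\i}{2*\i+7}}
\foreach \i in {1,...,13}{\cmp{20+mod(\i-1,2)}{2*\i}{2*\i+3}}
\foreach \i in {1,...,14}{\cmp{24}{2*\i}{2*\i+1}}
\end{tikzpicture}
\caption{An $(8,22)$-merging network with $61$ comparators. Each comparator sends the smaller value to its upper channel.}
\label{fig:net}
\end{figure}

This network has $8+15+11+13+14=61$ comparators.
On the other hand, \eqref{eq:batcher} gives $C(2,5)=8$ and $C(2,6)=9$.
Hence $C(4,11)=9+8+7=24$ and $C(8,22)=24+24+14=62$.

\begin{theorem}\label{thm:small}
The odd-even merge is not optimal: $M(8,22)\le61<62=C(8,22)$.
\end{theorem}

For general $m$ we need two exact values of $C$.
If $m'\ge1$ and $\delta'\ge2$ is even, then \eqref{eq:batcher} reads
\begin{multline*}
C(m',m'+\delta')=C\left(\lceil\tfrac{m'}2\rceil,\lceil\tfrac{m'}2\rceil+\tfrac{\delta'}2\right)\\
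+C\left(\lfloor\tfrac{m'}2\rfloor,\lfloor\tfrac{m'}2\rfloor+\tfrac{\delta'}2\right)+m'+\tfrac{\delta'}2-1 .
\end{multline*}
Let $2^{u-1}\le m$, and let $\delta>0$ be divisible by $2^u$.
Unfolding this identity for $u$ levels gives
\begin{equation}\label{eq:unfold}
C(m,m+\delta)=\sum_{s=1}^{2^u}C\Bigl(\mu_s,\mu_s+\frac\delta{2^u}\Bigr)+u\Bigl(m+\frac\delta2\Bigr)-2^u+1 .
\end{equation}
Here the numbers $\mu_s\in\{\lfloor m/2^u\rfloor,\lceil m/2^u\rceil\}$ sum to $m$ and do not depend on $\delta$.
For $u=t$ and $\delta=qP$ with $q\ge1$, every $\mu_s$ is $0$ or $1$, and we get the first value:
\begin{equation}\label{eq:aligned}
C(m,m+qP)=(q+1)m+t\Bigl(m+\frac{qP}2\Bigr)-P+1 .
\end{equation}

Next, let $Q$ be a power of two, $1\le\mu\le Q$, and $q\ge1$. We show by induction on $Q$ that
\begin{equation}\label{eq:one}
C(\mu,\mu+qQ)-C(\mu,\mu+qQ-1)=1 .
\end{equation}
This is clear for $\mu=1$, which covers $Q=1$.
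For $\mu\ge2$, expand both terms by~\eqref{eq:batcher}.
Since $qQ$ is even, the last summands of the two expansions are equal, and so is one pair of recursive terms.
The other pair is an instance of~\eqref{eq:one} for $Q/2$, with $\lceil\mu/2\rceil$ in place of $\mu$.

Now let $h=2^v$ with $v\ge0$ and $2h\le m$, and let $q\ge2$.
We apply~\eqref{eq:unfold} with $u=v+1$ to both $\delta=qP$ and $\delta=qP-2h$.
We have $1\le\mu_s\le P/2^u$, so by~\eqref{eq:one} each of the $2h$ summands drops by exactly one.
The term $u(m+\delta/2)$ drops by $(v+1)h$. This gives the second value:
\begin{equation}\label{eq:short}
C(m,m+qP-2h)=C(m,m+qP)-(v+3)h .
\end{equation}

Finally, take $q=2r+2$ and $k=P-h$, so that $n=m+2rP+2k=m+qP-2h$.
By~\eqref{eq:aligned}, the bound of Lemma~\ref{lem:network} equals
\[
C(m,m+qP)-th-\max\{0,\,m-P+h\}.
\]
Subtracting this from~\eqref{eq:short}, we obtain
\[
C(m,n)-M(m,n)\ \ge\ (t-v-3)h+\max\{0,\,m-P+h\}.
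\]
If $m=P\ge8$, we choose $v=t-3$, and the right-hand side is $m/8$.
If $m\ge9$, we can choose $v=t-4$, and the right-hand side is at least $P/16\ge m/16$.
Since $r\ge0$ is arbitrary, we have proved:

\begin{theorem}\label{thm:family}
For every $m\ge8$ there are infinitely many $n$ with $M(m,n)\le C(m,n)-m/16$.
If $m$ is a power of two, then $m/16$ can be replaced by $m/8$.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:family} together determine how far the odd-even merge can be from optimal.

\begin{theorem}
For $m\ge8$ we have $\displaystyle\max_{n\ge m}\bigl(C(m,n)-M(m,n)\bigr)=\Theta(m)$.
\end{theorem}

Three questions are not answered by these results: whether the odd-even merge is optimal for $m=n$, whether it is optimal for all $n$ when $5\le m\le7$, and whether $M(8,22)=61$.

\section{Tools}
None of the proofs relies on a computer.
Theorems~\ref{thm:small} and~\ref{thm:family} use only the 0-1-principle and Batcher's recurrence~\eqref{eq:batcher}.
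Theorem~\ref{thm:lower} additionally uses the bound~\eqref{eq:mpt} from~\cite{MiltersenPT96}.
The new bounds in Table~\ref{tbl:bounds} are instances of Lemma~\ref{lem:network}, and the old ones follow from~\eqref{eq:aligned} and~\eqref{eq:short}.
The network in Figure~\ref{fig:net} can also be verified directly on its $9\cdot23=207$ binary inputs.

\end{document}
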